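\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Binom}{\operatorname{Binom}}
\newcommand{\pto}{\overset{p}\to}
\newcommand{\dto}{\overset{d}\to}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ham}{\mathsf{h}}
\newcommand{\pa}{\mathsf{par}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Shortest Path Trees at Every Density:\\ Overlaps, Optimal Stability, and Franz--Parisi Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koehler and Shin computed the overlap of uniformly random shortest path trees in two correlated Erd\H{o}s--R\'enyi graphs of average degree $c=\Theta(\log n)$, and deduced that the problem has no overlap gap there. We determine this overlap at every density. Its limit is deterministic when $c\to\infty$, and is a function of two correlated branching process limits when $c$ is bounded.

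We then settle whether the problem has a stable algorithm. Resample all vertex pairs one at a time. For $1+\epsilon\le c\le n/\log n$, the best exact algorithm changes $\Theta(n/c)$ edges in its worst step, in expectation. Exact stable algorithms therefore exist if and only if the degree diverges. At bounded degree, stability is possible if and only if the permitted additive error per vertex diverges. Finally, we compute the free energy and, off the critical temperature, the Franz--Parisi potential whenever $1\ll c\ll n$. The potential is convex.
\end{abstract}

\section{Introduction}
The tractability of a random optimization problem is often predicted from the overlaps between its good solutions. The \emph{overlap gap property} (OGP) obstructs algorithms that are stable under perturbations of the input \cite{Gam}. A barrier in the \emph{Franz--Parisi potential} obstructs local Markov chains \cite{FP}. Shortest paths are a good test of these predictions, since the problem is known to be easy. Li and Schramm \cite{LS} showed that the shortest $s$--$t$ path problem nevertheless has the OGP. Koehler and Shin \cite{KS} studied the tree formulation
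\[
\min_{T}\ \sum_v \dd_T(1,v),\qquad T\text{ a spanning tree of the component of vertex }1,
\]
and found that it has neither an overlap gap nor a Franz--Parisi barrier.

\paragraph{Two questions.} The analysis in \cite{KS} is for average degree $\Theta(\log n)$, so one may ask how much of it depends on that choice. Also, the absence of an overlap gap only removes one obstruction to stable algorithms, so one may ask whether such an algorithm exists. We answer both questions. The picture of \cite{KS} holds at every diverging degree $o(n)$, and there it comes with an optimally stable algorithm. At bounded degree no exact stable algorithm exists.

\subsection{Our results}
\subsubsection{Basic models and notations}
Let $G\sim\mathcal G(n,q)$ on $V=[n]$, with $q=q_n$ and average degree $c=nq$. Vertex $1$ is the root, and $\dd_G(v)$ is the distance from $1$ to $v$. Let $\pa_G(v)$ be the set of neighbors $u$ of $v$ with $\dd_G(u)=\dd_G(v)-1$. It is empty if $v$ is the root or is unreachable. The \emph{excess} of a spanning tree $T$ of the root's component is $\ex(T)=\sum_v(\dd_T(v)-\dd_G(v))$, summed over that component.

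\paragraph{Correlated graphs.} Obtain $G'$ from $G$ by resampling each pair independently with probability $1-\rho_n$, where $\rho_n\to\rho\in[0,1]$. In a uniform shortest path tree, each $v$ picks its parent from $\pa_G(v)$ uniformly and independently. Under the optimal coupling of the two uniform trees, the expected number of shared parents, divided by $n$, is therefore \cite[Section 2.3]{KS}
\[
\tilde R_n=\frac1n\sum_v\phi_v,\qquad \phi_v=\phi(\pa_G(v),\pa_{G'}(v)),\qquad \phi(P,P')=\frac{|P\cap P'|}{\max(|P|,|P'|)}.
\]
Throughout, $0/0=0$.

\paragraph{Proxies.} When $c\to\infty$ and $q\to0$, we take integers $k=k_n\ge2$ with
\begin{equation}\label{eq:k}
c^{k-1}/n\to0,\qquad \exp(-c^k/n)\to\lambda\in[0,1).
\end{equation}
These exist along a subsequence: take the integer nearest to $\log n/\log c$, and add one if $c^k/n\to0$. When $c\to c_*\in(1,\infty)$, we take $k=\lfloor\log n/\log c\rfloor$.

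\subsubsection{Overlap asymptotics for correlated graphs}
We first describe the limit at bounded degree, which has parameters $c_*,L,\rho,\gamma$. Consider a Galton--Watson tree in which each vertex has independent Poisson numbers of child edges of types \emph{both}, \emph{first} and \emph{second}, with means $c_*\rho$, $c_*(1-\rho)$ and $c_*(1-\rho)$. The first graph consists of the edges of type both or first, and the second graph is defined likewise. Let $W$ be the limit of $c_*^{-r}$ times the number of depth-$r$ vertices joined to the root in the first graph. Define $W'$ from the second graph.

Take an independent copy of the tree, with root $o$. For each child $u$ of $o$, let $(W_u,W_u')$ be the same limits for the subtree at $u$. Given these, let $Z_{u,j},X_{u,j},X'_{u,j}$, $j\in\mathbb Z$, be independent Poisson variables with means
\begin{equation}\label{eq:means}
\gamma LWW_uc_*^j,\qquad (1-\gamma)LWW_uc_*^j,\qquad (1-\gamma)LW'W'_uc_*^j .
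\end{equation}
Put $D_u=\min\{j:Z_{u,j}+X_{u,j}>0\}$ and $D'_u=\min\{j:Z_{u,j}+X'_{u,j}>0\}$, with $\min\emptyset=\infty$. Among the neighbors of $o$ in the first graph, let $P$ be the set of those for which $D_u$ is finite and minimal. Define $P'$ from the second graph and $D'_u$.

\begin{theorem}[Overlap at every density]\label{thm:overlap}\leavevmode
\begin{enumerate}
\item[(a)] Suppose $c\to\infty$, $q\to0$, \eqref{eq:k} holds and $\rho_n^k\to\gamma$. If $\lambda=0$, then $\tilde R_n\pto\gamma$. If $\lambda>0$, then
\[
\tilde R_n\pto \E\left[\frac{Z}{Z+\max(X,X')}\right]+\rho\,\lambda^{2-\gamma}\,\frac{1-2\lambda+\lambda^{2-\gamma}}{1-\lambda},
\]
where $Z,X,X'$ are independent Poisson variables, $Z$ has mean $\gamma\log(1/\lambda)$, and $X,X'$ have mean $(1-\gamma)\log(1/\lambda)$.
\item[(b)] Suppose $c\to c_*\in(1,\infty)$, $c^k/n\to L$ and $\rho_n^k\to\gamma$. Then $\tilde R_n\dto\E[\phi(P,P')\mid W,W']$.
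\item[(c)] If $q\to q_*>0$, then $\tilde R_n\pto q_*\theta+(1-2q_*+q_*\theta)\theta^2$, where $\theta=\rho+(1-\rho)q_*$. If $\limsup c\le1$, then $\tilde R_n\pto0$.
\end{enumerate}
\end{theorem}

Every sequence $(q_n,\rho_n)$ has a subsequence covered by one of these cases. For $q=\Theta(\log n/n)$, part (a) is the overlap formula of \cite[Theorem 1.2]{KS}. Their case $\lambda=1$ is our case $\lambda=0$ with $k$ larger by one.

\begin{remark}[Threshold for disorder chaos]
Fix $\rho<1$ in part (a). If $c=n^{o(1)}$, then $\gamma=0$ and the limit is at most $4/27$, as in \cite{KS}. If $c\ge n^\epsilon$, then $k$ is bounded and the limit tends to $1$ as $\rho\to1$. So among diverging degrees, Wasserstein disorder chaos \cite{EMS} occurs exactly at the subpolynomial ones.
\end{remark}

\subsubsection{Stable algorithms}
An \emph{algorithm} $\A$ takes a graph and an independent random seed, and gives each $v\ne1$ a pointer in $V\cup\{\bot\}$. It has \emph{error $\mu_n$} if, with probability $1-o(1)$, the pointers on the root's component form a spanning tree $T$ of it with $\ex(T)\le\mu_nn$. Pointers outside that component are unconstrained. Thus an algorithm need not move merely because the root leaves the giant component.

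Order the vertex pairs arbitrarily. Let $G_0\sim\mathcal G(n,q)$, and obtain $G_t$ from $G_{t-1}$ by resampling the $t$-th pair, until we reach an independent graph $G_{\rm end}$. With the seed held fixed and $\ham$ the Hamming distance, set
\[
J(\A)=\max_t\ \ham\big(\A(G_{t-1}),\A(G_t)\big).
\]
We call $\A$ \emph{stable} if $\E J(\A)=o(n)$.

The \emph{priority algorithm} $\A^*$ has as its seed independent uniform labels $\xi_{vu}\in[0,1]$. Each $v$ points to the $u\in\pa_G(v)$ with the least $\xi_{vu}$, or to $\bot$ if there is none. On every graph, this outputs a uniformly random shortest path tree.

\begin{theorem}[Optimal stability]\label{thm:stable}
There is a universal $C$ such that $\E J(\A^*)\le C(n/c+\log n)$ for all $n$ and $q$. Conversely, if $c\to\infty$ and $q\to0$, then every algorithm with error $0$ has $\E J(\A)\ge n/(50c)$ for large $n$.
\end{theorem}

\begin{theorem}[Bounded degree]\label{thm:bounded}
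Suppose $c\to c_*\in(1,\infty)$. A stable algorithm with error $\mu_n$ exists if and only if $\mu_n\to\infty$.
\end{theorem}

Together, these show that the optimal $\E J$ for exact algorithms is of order $n/c$ throughout $1+\epsilon\le c\le n/\log n$. They also extend and strengthen \cite[Corollary 1.3]{KS}.

\begin{corollary}[No ensemble OGP]\label{cor:ogp}
Suppose $c\to\infty$ and $q\to0$. With high probability, every $x\in[0,1]$ is within $o(1)$ of $\ham(\A^*(G_0),\A^*(G_t))/n$ for some $t$.
\end{corollary}
\begin{proof}
The distance starts at $0$ and moves in steps of size $o_p(n)$. The tree $\A^*(G_0)$ has $n-o_p(n)$ edges, and in expectation at most $nq=o(n)$ of them lie in $G_{\rm end}$. So the distance ends at $n-o_p(n)$.
\end{proof}

\subsubsection{Gibbs measures and Franz--Parisi potential}
Fix $\beta>0$ and let $b=(\beta+o(1))\log c$. Give each spanning tree of the root's component the weight $\omega(T)=e^{-b\ex(T)}$, and let $\mathcal Z$ be the total weight. Sample $T$ with probability $\omega(T)/\mathcal Z$. Let $\mathcal Z_{r,\epsilon}$ be the weight of the trees for which the number of parents shared with $T$ is within $\epsilon n$ of $rn$.

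\begin{theorem}[Free energy and Franz--Parisi potential]\label{thm:fp}
Suppose $c\to\infty$, $q\to0$, \eqref{eq:k} holds and $k-\log n/\log c\to\Delta\in[0,1]$. Then
\[
\frac{\log\mathcal Z}{n\log c}\pto f:=\lambda+(1-\lambda)\max(\Delta,1-\beta).
\]
If $\beta\ne1-\Delta$, then for all $r\in[0,1]$ and $\epsilon>0$, the ratio $\log\mathcal Z_{r,\epsilon}/(n\log c)$ converges in probability to the maximum of $S$ on $[r-\epsilon,r+\epsilon]\cap[0,1]$. Here, with $s=\lambda\log(1/\lambda)$,
\[
S(r)=\begin{cases}
f-r&\text{if }\beta<1-\Delta,\\
\Delta(1-r)&\text{if }\beta>1-\Delta\text{ and }\lambda=0,\\
\min\{1-r,\ \lambda,\ \lambda-(\beta-1)(s-r)\}&\text{if }\beta>1\text{ and }\lambda>0 .
\end{cases}
\]
In particular, the Franz--Parisi potential $-S/\beta$ is convex.
\end{theorem}

Note that $\lambda>0$ forces $\Delta=0$, and that $s=0$ when $\lambda=0$. For $c=\Theta(\log n)$ these are the leading-order formulas of \cite[Theorem 1.6 and Section 6.3]{KS}.

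\subsection{Technical overview}
\paragraph{Overlaps.} Instead of running two coupled breadth-first searches, we count short paths and record which of the two graphs contains each one. A single estimate on pairs of paths gives a Poisson approximation for both diverging and bounded degree.

\paragraph{Stability.} Deleting an edge changes the priority tree only in the subtree below that edge. This reduces a maximum over $\binom n2$ steps to a question about subtree sizes in one graph. Given its levels, the tree is a Wright--Fisher genealogy, so these sizes are controlled by martingales. For the lower bounds, we show that resampling only the pairs at the root forces $\Omega(n)$ pointers to change. Only $O(c)$ of those pairs flip.

\paragraph{Gibbs measures.} We bound the weights from above by a product over vertices, and match this bound with explicit product families of trees.

\subsection{Related work}
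\paragraph{Distances in random graphs.} For one sparse graph and one pair of endpoints, near-shortest paths converge to a Cox process, as shown by Daly, Schulte and Shneer \cite{DSS} and by Ma and Maillard \cite{MM}. The method of conditioning on local neighborhoods and then applying Chen--Stein is used in \cite{MM}, following Kistler, Schertzer and Schmidt \cite{KSS}. Section~\ref{sec:bdd} adapts it to two graphs and several endpoints. Counts of intersecting paths similar to Lemma~\ref{lem:bridge} appear in \cite{LS}.

\paragraph{Stable algorithms.} Choosing by random priorities is Broder's min-wise hashing \cite{Bro}. That a deletion affects only the distances below the deleted edge is familiar from dynamic breadth-first search \cite{ES}, and routing through random landmarks is familiar from distance oracles \cite{TZ}. Average sensitivity and Lipschitz continuity of graph algorithms on worst-case inputs are studied in \cite{VY,KY}. Koehler and Shin observed that the map from the shortest path DAG to a uniform tree is stable, and that an adversarial edge at the root can move the tree substantially. Their notion of a kernel, and their product structure given the depths, are both used in Section~\ref{sec:gibbs}.

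\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:corr} proves Theorem~\ref{thm:overlap}, Section~\ref{sec:stab} proves Theorems~\ref{thm:stable} and~\ref{thm:bounded}, and Section~\ref{sec:gibbs} proves Theorem~\ref{thm:fp}. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Additional notations and standard facts}
Let $\Gamma_i=\{v:\dd_G(v)=i\}$ and $N_i=|\Gamma_i|$. Let $B^H_j(v)$ be the ball of radius $j$ about $v$ in a graph $H$.

The size of such a ball in $G$, or in $G$ with some fixed vertices removed, is stochastically dominated by the number $\bar B_j$ of individuals in generations $0,\dots,j$ of a Galton--Watson process with $\Binom(n,q)$ offspring. For $c>1$, generation $i$ has mean $c^i$ and variance at most $c^{2i}/(c-1)$. Hence
\begin{equation}\label{eq:gw}
\E\bar B_j\le m_j:=\frac{c^{j+1}}{c-1},\qquad \Var\bar B_j\le\frac{m_j^2}{c-1}.
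\end{equation}
If $c\to c_*\in(1,\infty)$, then also
\begin{equation}\label{eq:gw3}
\|\bar B_j\|_3=O(c^j)\quad\text{uniformly in $j$ and large $n$}.
\end{equation}
Indeed, the generation sizes $g_i$ satisfy $\|g_{i+1}-cg_i\|_3=O(\|g_i\|_3^{1/2})$ by the Marcinkiewicz--Zygmund inequality, so $\|g_i\|_3/c^i$ stays bounded. We also use the Kesten--Stigum theorem \cite{AN}: for supercritical Poisson offspring, the martingale limit is almost surely positive on survival.

\begin{theorem}[{\cite[Theorem 2]{AGG}}]\label{thm:agg}
Let $(I_\alpha)$ be a finite family of indicators. Suppose each $I_\alpha$ is independent of the indicators outside a set $\mathcal N_\alpha\ni\alpha$. Then $(I_\alpha)$ is within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means, where
\[
b_1=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\E I_\alpha\,\E I_{\alpha'},\qquad b_2=\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\E[I_\alpha I_{\alpha'}].
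\]
\end{theorem}

\subsection{Poisson approximation for paths}
Fix disjoint sets $A^*,B^*,V_0\subseteq V$. A \emph{bridge} is a self-avoiding path in the complete graph from $A^*$ to $B^*$ whose inner vertices lie in $V_0$. For nonempty $A\subseteq A^*$ and $B\subseteq B^*$, let $\mathcal P_m(A,B)$ be the set of bridges of length $m$ from $A$ to $B$. Its \emph{mass} is $|A||B|c^m/n$. The mass bounds the expected number of these bridges in $G$, and is asymptotically equal to it if $|V_0|=n-O(1)$ and $m=O(\log n)$.

A bridge is \emph{present} if it lies in $G$ or in $G'$. Its \emph{type} is then both, first (only in $G$) or second (only in $G'$). A bridge of length $m$ has type both with probability $(q\theta_n)^m$, where $\theta_n=\rho_n+(1-\rho_n)q$. Note that $0\le\theta_n^m-\rho_n^m\le mq$.

\begin{lemma}\label{lem:bridge}
Suppose $2M^2<(c-1)n$. Let $\mathcal P$ be a union of families $\mathcal P_m(A,B)$ with $m\le M$ and total mass $\nu$. Let $\eta$ be the maximum over these families of
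\[
\Big(1+\frac1{(c-1)|A|}\Big)\Big(1+\frac1{(c-1)|B|}\Big)\Big(1-\frac{2M^2}{(c-1)n}\Big)^{-1}-1 .
\]
\begin{enumerate}
\item[(i)] The number $\Xi$ of ordered pairs of distinct present bridges in $\mathcal P$ with a common edge has $\E\Xi\le4\eta\nu^2$.
\item[(ii)] The numbers of bridges of $\mathcal P$ in $G$, in $G'$, and in both each have variance at most $\nu+\eta\nu^2$.
\item[(iii)] The indicators that a given bridge of $\mathcal P$ is present with a given type are jointly within total variation distance $O(\eta\nu^2+q\nu)$ of independent Poisson variables with the same means.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\pi\in\mathcal P$ and one family $\mathcal P_m(A,B)$. We sum $q^{|\pi'\setminus\pi|}$ over the $\pi'\ne\pi$ in this family that share an edge with $\pi$. The shared edges form vertex-disjoint maximal runs along $\pi'$. Each run is a subpath of $\pi$, and none contains both ends of $\pi'$. We compare with the unconstrained count $|A||B|n^{m-1}q^m$, which is the mass.

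A run of length $l$ containing the first vertex of $\pi'$ is an initial segment of $\pi$. It fixes that vertex, $l$ inner vertices and $l$ edges, so it contributes a factor $1/(|A|c^l)$. A run containing the last vertex similarly contributes $1/(|B|c^l)$. Any other run of length $l$ fixes $l+1$ inner vertices and $l$ edges, so it contributes $1/(nc^l)$. It can be positioned and oriented in the two paths in at most $2M^2$ ways.

Summing over the lengths and over all nonempty collections of runs gives at most $\eta$ times the mass. Therefore $\sum q^{|\pi\cup\pi'|}\le\eta\nu^2$, where the sum is over ordered pairs of distinct bridges in $\mathcal P$ with a common edge.

The probability that $\pi$ and $\pi'$ each lie in a specified one of the two graphs is at most $q^{|\pi\cup\pi'|}$, and edge-disjoint bridges are independent. This gives (i) and (ii). For (iii), apply Theorem~\ref{thm:agg}, with two indicators neighboring when their bridges share an edge. Different types of one bridge are mutually exclusive, so $b_2\le4\eta\nu^2$ and $b_1\le4\eta\nu^2+4q\nu$.
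\end{proof}

\section{Asymptotics for correlated Erd\H{o}s--R\'enyi graphs}\label{sec:corr}
\subsection{Diverging degree}\label{sec:div}
\begin{proof}[Proof of Theorem~\ref{thm:overlap}(a)]
Put $L_n=c^k/n$. We have $kq\to0$, because $k=O(\log n)$ and $k$ is bounded when $c>\sqrt n$. Hence $\theta_n^k\to\gamma$.

Fix $v\ne1$. Let $Z_v,X_v,X'_v$ count the paths of length $k$ from $1$ to $v$ of types both, first and second. Lemma~\ref{lem:bridge} applies with $\eta=O(1/c)$. The expected number of shorter present paths is $O(L_n/c)=o(1)$, so with high probability there are none. In that case, if $Z_v+X_v>0$, the parents of $v$ in $G$ are the penultimate vertices of the length-$k$ paths in $G$. The same holds for $G'$. Paths with the same penultimate vertex share an edge. So if $Z_v+X_v$ and $Z_v+X_v'$ are both positive,
\begin{equation}\label{eq:sizes}
\big(|\pa_G(v)|,\ |\pa_{G'}(v)|,\ |\pa_G(v)\cap\pa_{G'}(v)|\big)=(Z_v+X_v,\ Z_v+X'_v,\ Z_v)+O(\Xi).
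\end{equation}

\paragraph{Case 1: $\lambda=0$.} Here $L_n\to\infty$ and $\E\Xi=O(L_n^2/c)=o(L_n)$. By Lemma~\ref{lem:bridge}(ii), the right side of \eqref{eq:sizes} is $L_n((1,1,\gamma)+o_p(1))$. Thus $\phi_v\pto\gamma$. Symmetry and boundedness give $\E|\tilde R_n-\gamma|\to0$.

\paragraph{Case 2: $\lambda>0$.} Now $L_n\to\log(1/\lambda)$, and $\Xi=0$ with high probability. Apply Lemma~\ref{lem:bridge}(iii) with two targets $v,v'$. The paths to one target through the other have expected number $O(k/n)$ and can be ignored. So the triples at $v$ and $v'$ converge to independent copies of $(Z,X,X')$. By Chebyshev's inequality, the empirical distribution of the triples over all vertices converges in probability to the law of $(Z,X,X')$.

In particular, a fraction $1-\lambda+o_p(1)$ of the vertices is within distance $k$ of the root in each graph. A fraction $1-2\lambda+\lambda^{2-\gamma}+o_p(1)$ is within distance $k$ in both. The same holds for $G-v$ and $G'-v$, which are independent of the pairs at $v$.

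Let $Q$ be the set of $G$-neighbors $u$ of $v$ with $\dd_{G-v}(u)\le k$, and define $Q'$ from $G'$. By binomial concentration,
\[
\frac{|Q|}c,\ \frac{|Q'|}c\pto1-\lambda,\qquad \frac{|Q\cap Q'|}c\pto\rho(1-2\lambda+\lambda^{2-\gamma}).
\]
If $\dd_G(v)>k$ and $Q\neq\emptyset$, then $\pa_G(v)=Q$, and likewise for $G'$. This leaves three possibilities.
\begin{itemize}
\item If the triple at $v$ is zero, then $\phi_v=\rho(1-2\lambda+\lambda^{2-\gamma})/(1-\lambda)+o_p(1)$.
\item If exactly one of $Z_v+X_v$ and $Z_v+X_v'$ is positive, then $Z_v=0$. One parent set has size $O_p(1)$ and the other diverges, so $\phi_v=o_p(1)$.
\item If both are positive, then $\phi_v=Z_v/(Z_v+\max(X_v,X_v'))$ with high probability, by \eqref{eq:sizes}.
\end{itemize}
The limiting triple is zero with probability $\lambda^{2-\gamma}$. Averaging over $v$ proves the formula.
\end{proof}

Taking $G'=G$ in this proof gives the following description, which we need in Section~\ref{sec:gibbs}.

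\begin{corollary}\label{cor:profile}
In the setting of Theorem~\ref{thm:fp}, $N_k/n\pto1-\lambda$ and $N_{k+1}/n\pto\lambda$. With $o_p(n)$ exceptions, the vertices of $\Gamma_k$ have $c^{\Delta+o(1)}$ parents and those of $\Gamma_{k+1}$ have $c^{1+o(1)}$ parents. The number of vertices with exactly one parent is $sn+o_p(n)$.
\end{corollary}

\subsection{Bounded degree}\label{sec:bdd}
\begin{proof}[Proof of Theorem~\ref{thm:overlap}(b)]
Fix distinct $v_1,\dots,v_p\ne1$. We show that $(\phi_{v_1},\dots,\phi_{v_p})$ converges in law to $p$ copies of $\phi(P,P')$ that are conditionally independent given $(W,W')$. This suffices, because $\E\tilde R_n^p=\E\prod_i\phi_{v_i}+o(1)$ and bounded laws are determined by their moments. We fix integers $r$ and $I$, and take the limits $n\to\infty$, $r\to\infty$, $I\to\infty$ in that order.

\paragraph{Step 1: local exploration.} Explore $G\cup G'$, with edge types, to depth $r$ from $1$ and to depth $r+1$ from each $v_i$. Also reveal the pairs between the vertices found. With high probability we obtain disjoint trees with no other edges among their vertices. They converge in law to independent truncated copies of the typed Galton--Watson tree.

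Condition on these trees, and let $V_0$ be the set of remaining vertices. The pairs inside $V_0$, and those between $V_0$ and the last generations of the trees, are unexplored. Let $A$ be the set of depth-$r$ vertices of the root's tree that are joined to $1$ by $G$-edges of that tree. For a child $u$ of some $v_i$, let $B_u$ be the set of vertices $r$ levels below $u$ that are joined to $u$ in the same way. Define $A'$ and $B_u'$ using $G'$.

\paragraph{Step 2: reduction to bridges.} Consider the present paths from $1$ to $v_i$ of length at most $k+I+1$ that make $t\ge2$ excursions into $V_0$. Given the exploration, $t$ is bounded, and so is the number of choices for the explored parts of the path. An excursion of length $m$ with given ends has expected count at most $c^m/n$. So the expected number of these paths is $O(k^tc^k/n^t)=o(1)$.

Hence, with high probability, every path in $G$ from $1$ to $v_i$ of length at most $k+I+1$ has the following form. It descends the root's tree to $A$, crosses a bridge to some $B_u$, and ascends through $u$ to $v_i$. Let $\tilde D_u$ be the least $j$ such that $G$ contains a bridge of length $k+j-2r\ge2$ from $A$ to $B_u$. Suppose the minimum of $\tilde D_u$ over the $G$-neighbors $u$ of $v_i$ is at most $I$. Then the minimizers form $\pa_G(v_i)$, and $\dd_G(v_i)=k+1+\min_u\tilde D_u$.

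If instead $A$ is empty, or $B_u$ is empty for every $G$-neighbor $u$, then $v_i$ is unreachable. In each of these cases we call $v_i$ \emph{resolved} in $G$. The same statements hold for $G'$.

\paragraph{Step 3: Poisson approximation.} Apply Lemma~\ref{lem:bridge}(iii) to the families $\mathcal P_{k+j-2r}(A,B_u)$ and $\mathcal P_{k+j-2r}(A',B'_u)$ with $j\le I$, omitting those with an empty end set. As $n\to\infty$, the mass of the first family tends to
\[
L\cdot\frac{|A|}{c_*^r}\cdot\frac{|B_u|}{c_*^r}\cdot c_*^j,
\]
and it is dominated by a geometric sequence as $j\to-\infty$.

If $\rho=1$, then with high probability $A=A'$ and $B_u=B'_u$. The three types then have limiting means equal to $\gamma$, $1-\gamma$ and $1-\gamma$ times this mass. If $\rho<1$, then $\gamma=0$ and the bridges of type both have total mean $o(1)$. In either case, the limiting means converge almost surely to \eqref{eq:means} as $r\to\infty$.

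The total mass stays bounded as $r\to\infty$. By the Kesten--Stigum theorem, each of the finitely many end sets is either eventually empty or has size tending to infinity. So $\eta\to0$ almost surely, and the error in the Poisson approximation vanishes.

Thus the variables $\tilde D_u$ and their analogues for $G'$, truncated at $I$, converge jointly to the truncated $D_u,D_u'$ of $p$ copies of the limit model. These copies share only $(W,W')$. Again by Kesten--Stigum, the probability that $v_i$ is unresolved in $G$ tends to $\Pr(I<\min_uD_u<\infty)$, the minimum being over first-graph neighbors. This vanishes as $I\to\infty$, and the same is true for $G'$.
\end{proof}

Let $\zeta>0$ be the survival probability for Poisson$(c_*)$ offspring. Passing to subsequences on which $c^k/n$ converges, the proof also recovers a standard fact: for fixed $v\neq1$,
\begin{equation}\label{eq:tight}
\Pr(\dd_G(v)<\infty)\to\zeta^2,\qquad \lim_{j\to\infty}\limsup_{n\to\infty}\Pr\big(j<|\dd_G(v)-k|<\infty\big)=0 .
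\end{equation}

\subsection{The remaining densities}
\begin{proof}[Proof of Theorem~\ref{thm:overlap}(c)]
Suppose $q\to q_*>0$. A fraction $q_*\theta+o_p(1)$ of the vertices is adjacent to the root in both graphs, and these have $\phi_v=1$. Those adjacent to it in exactly one graph have $\phi_v=0$. The rest form a fraction $1-2q_*+q_*\theta+o_p(1)$. By Chernoff bounds, each has $(q_*^2+o(1))n$ parents in each graph and $(q_*^2\theta^2+o(1))n$ common parents. If $\limsup c\le1$, the root's component has $o_p(n)$ vertices.
\end{proof}

\section{Stability of shortest path trees}\label{sec:stab}
\subsection{The priority algorithm}
Let $T=\A^*(G)$, and let $T_v$ be the set of descendants of $v$, including $v$.

\begin{lemma}\label{lem:static}
For every $x\ge0$, we have $\E J(\A^*)\le x+2\,\E\sum_{v\ne1}(|T_v|-x)_+$.
\end{lemma}
\begin{proof}
Delete an edge $e$ from $G$. Suppose the path in $T$ from the root to $v$ avoids $e$. Then $v$ and its parent $w$ keep their distances, so $w\in\pa_{G-e}(v)$. Any $u\in\pa_{G-e}(v)$ has $\dd_G(u)\le\dd_{G-e}(u)=\dd_G(v)-1$, so $\pa_{G-e}(v)\subseteq\pa_G(v)$. Hence $v$ still chooses $w$. Unreachable vertices stay unreachable. So only the subtree $T_e$ below $e$ changes, where $T_e=\emptyset$ if $e\notin T$.

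The step that resamples $e$ flips it with probability $2q(1-q)$, independently of the other pairs. Its size $\ham_e$ therefore satisfies $\E(\ham_e-x)_+\le2\E[\one_{e\in G}(|T_e|-x)_+]$. Now use $J\le x+\sum_e(\ham_e-x)_+$.
\end{proof}

\begin{lemma}\label{lem:wf}
Given the levels $(\Gamma_i)$, the parents in $T$ are independent, and the parent of each $v\in\Gamma_{i+1}$ is uniform on $\Gamma_i$.
\end{lemma}
\begin{proof}
The conditioning forbids certain edges, and requires each $v\in\Gamma_{i+1}$ to have a neighbor in $\Gamma_i$. These conditions involve disjoint sets of pairs, and the one for $v$ is symmetric in $\Gamma_i$.
\end{proof}

So, given the levels and $v\in\Gamma_j$, the counts $Y_i=|T_v\cap\Gamma_i|$ form a Markov chain with
\begin{equation}\label{eq:wf}
Y_j=1,\qquad Y_{i+1}\sim\Binom(N_{i+1},Y_i/N_i).
\end{equation}
The level sizes are also Markov. With $U_i=n-N_0-\dots-N_i$,
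\begin{equation}\label{eq:bfs}
N_{i+1}\sim\Binom(U_i,p_i),\qquad p_i=1-(1-q)^{N_i}\ge\tfrac12\min(1,qN_i).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:stable}]
Since $J\le n$, we may assume that $c\ge8$ and that $n$ is large.

\paragraph{Case 1: $c\le n^{1/8}$.} Put $a=8n/c$. Call a level $i\ge1$ \emph{active} if $N_i>0$ and $U_{i-1}>a$. The active levels are $1,\dots,\tau$ for some $\tau\ge0$, and later levels hold at most $a$ vertices in total. Define $x_i=\E[\one_{i\le\tau}/N_i]$.

Condition on the levels, take $v\in\Gamma_j$ with $1\le j\le\tau$, and let $M_v=\sum_{i=j}^\tau Y_i$. Then $|T_v|\le M_v+a$. By \eqref{eq:wf}, $Y_i/N_i$ is a martingale with mean $1/N_j$, whose increment at level $i$ has variance at most $1/(N_jN_i)$. Therefore
\[
\E M_v\le\frac n{N_j},\qquad \Var M_v\le\frac{n^2}{N_j}\sum_{i=j+1}^\tau\frac1{N_i}.
\]
If $N_j\ge c/8$, then $\E M_v\le a$. The inequality $z-a\le z^2/(4a)$ then gives $\E(|T_v|-3a)_+\le\Var(M_v)/(4a)$. A level with $N_j<c/8$ contributes at most $n\le nc/(8N_j)$ to $\sum_v(|T_v|-3a)_+$, since its subtrees are disjoint. Summing over $j$ and removing the conditioning,
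\begin{equation}\label{eq:red}
\E\sum_{v\ne1}(|T_v|-3a)_+\le n\Pr(N_1<c/8)+nc\,y,\qquad y:=\sum_{i\ge2}ix_i .
\end{equation}
The first term is $ne^{-\Omega(c)}$. By Lemma~\ref{lem:static}, it remains to show that $y=O(c^{-2})$.

For $N\sim\Binom(U,p)$ we have $\E[\one_{N>0}/N]\le\E[2/(N+1)]\le2/((U+1)p)$. With \eqref{eq:bfs}, this gives $x_1\le2/c$ and
\[
x_2\le\Pr(U_1<n/2)+8x_1/c+8/n=O(c^{-2}).
\]
Since level $i+1$ is active only if $U_i>8/q$, it also gives
\begin{equation}\label{eq:rec}
x_{i+1}\le\tfrac12x_i+\tfrac q2\Pr(i\le\tau,\ N_i>n/c)\qquad(i\ge1).
\end{equation}
Fewer than $c$ levels have $N_i>n/c$. Summing \eqref{eq:rec} thus yields $\sum_ix_i\le2x_1+qc=O(1)$. By Cauchy--Schwarz, $\tau^2\le n\sum_{1\le i\le\tau}1/N_i$, so $\E\tau=O(\sqrt n)$. Now multiply \eqref{eq:rec} by $i+1$ and sum over $i\ge2$. Using $i+1\le\frac32i$,
\[
y\le2x_2+\tfrac34y+\tfrac{qc}2\,\E(\tau+1).
\]
Hence $y=O(c^{-2}+c^2/\sqrt n)=O(c^{-2})$.

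\paragraph{Case 2: $c>n^{1/8}$.} Let $m$ be the first level with $N_m\ge n/20$. As long as $i\le8$ and $i<m$, we have $U_i\ge n/2$. Then \eqref{eq:bfs} gives $N_{i+1}\ge\frac18\min(cN_i,n)$ except with probability $e^{-\Omega(c)}$. On this event $m\le9$, and $N_i\ge\min((c/8)^i,n/8)$ for $i\le m$. Except with probability $ne^{-c/20}$, every vertex not yet reached has a neighbor in $\Gamma_m$. So there are no levels beyond $m+1$.

A binomial variable exceeds twice its mean plus $t$ with probability at most $e^{-t}$. By \eqref{eq:wf}, except with probability $O(n^{-5})$, the subtree of every $v\in\Gamma_1$ satisfies
\[
Y_{i+1}\le2N_{i+1}Y_i/N_i+6\log n\qquad\text{for all }i\le m.
\]
Iterating, for $i\le m$ we get
\[
\frac{Y_i}{N_i}=O\Big(\frac1c+\frac{\log n}{c^2}+\frac{\log n}n\Big)=O\Big(\frac1c+\frac{\log n}n\Big),
\]
and $Y_{m+1}=O(n/c+\log n)$. So every $T_v$ with $v\ne1$ has size $O(n/c+\log n)$. The exceptional events contribute $O(n^2\cdot n^{-5})$ in Lemma~\ref{lem:static}.
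\end{proof}

\subsection{Lower bounds}
Let $\hat G$ be obtained from $G$ by resampling every pair at the root, and let $H=G-1=\hat G-1$. For a given algorithm, let $\mathcal D$ be the set of vertices where $\A(G)$ and $\A(\hat G)$ differ. Let $F\sim\Binom(n-1,2q(1-q))$ be the number of root pairs that flip along the trajectory $(G_t)$.

\begin{lemma}\label{lem:root}
For every algorithm and every $K>0$, we have $\E|\mathcal D|\le K\,\E J(\A)+n\,\E[F\one_{F>K}]$.
\end{lemma}
\begin{proof}
Let $\iota_e$ be the expected change in the output when only the pair $e$ is resampled in a $\mathcal G(n,q)$ graph. Resampling the root pairs one at a time gives $\E|\mathcal D|\le\sum_{e\ni1}\iota_e$. In the trajectory $(G_t)$, the step at $e$ also has expected size $\iota_e$, and it has size zero unless $e$ flips. So the sum is at most $\E[JF]$. Finally, $J\le n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:stable}]
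In this proof, choose $k$ so that $L=c^k/n\in[1/10,c/10)$. Then $k\ge2$ for large $n$. Fix $v\ne1$. By Lemma~\ref{lem:bridge}(ii) and the second moment method,
\[
\Pr(\dd_{\hat G}(v)\le k)\ge\frac L{1+L}-o(1).
\]
Let $w$ be the pointer of $v$ in $\A(G)$. Suppose that $2\le\dd_{\hat G}(v)\le k$, that $\A$ succeeds on $\hat G$, and that $v\notin\mathcal D$. Then $w$ is a neighbor of $v$ in $H$, and the root has a $\hat G$-neighbor in $B_{k-2}^{H-v}(w)$.

The pointer $w$ is independent of the new root pairs. So this event has probability at most $q\,\E\max_{w\sim v}\sigma_w$, where $\sigma_w=|B^{H-v}_{k-2}(w)|$ and $\sim$ is adjacency in $H$. The $\sigma_w$ are independent of the pairs at $v$. With $m=m_{k-2}$, \eqref{eq:gw} gives
\[
\E\max_{w\sim v}\sigma_w\le m+\Big(\E\sum_{w\sim v}(\sigma_w-m)_+^2\Big)^{1/2}\le m+\Big(\frac{cm^2}{c-1}\Big)^{1/2}=(2+o(1))c^{k-2}.
\]
Since $\dd_{\hat G}(v)=1$ has probability $q=o(1)$, we obtain
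\[
\Pr(v\in\mathcal D)\ge\frac L{1+L}-\frac{2L}c-o(1)\ge\frac1{11}-o(1).
\]
The last step holds because $L/(1+L)-2L/c$ is concave in $L$, so it suffices to check the two endpoints. Apply Lemma~\ref{lem:root} with $K=4c$, for which $\E[F\one_{F>K}]\to0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:bounded}]
If $\mu_n\not\to\infty$, pass to a subsequence on which $\mu_n\le\mu$. Let $j$ be a large constant, and let $v$ be uniform in $V\setminus\{1\}$. Starting at $v$, follow the pointers of $\A(G)$ for $6j$ steps. If this is a walk in $H$, call its endpoint $w$.

We first show that $w$ is rarely close to the root in $\hat G$. Put $l=k-4j-1$. Exchanging the roles of $v$ and $u$, and using H\"older's inequality and \eqref{eq:gw3},
\[
\E\max_{u\in B^H_{6j}(v)}|B_l^H(u)|\le\Big(\E\sum_{u\in B^H_{6j}(v)}|B^H_l(u)|^2\Big)^{1/2}=\Big(\E\big[|B^H_{6j}(v)|\,|B_l^H(v)|^2\big]\Big)^{1/2}=O(c^{3j+l}).
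\]
Since $w$ is independent of the new root pairs,
\[
\Pr(w\text{ is defined and }\dd_{\hat G}(w)\le k-4j)=O(qc^{3j+l})=O(c^{-j}).
\]

Now suppose that $\A(\hat G)$ is a valid tree $\hat T$, that $|\dd_{\hat G}(v)-k|\le j$, and that $B^H_{6j}(v)$ misses $\mathcal D$. Then $w$ is defined and is the $6j$-th ancestor of $v$ in $\hat T$. Outside the event just bounded,
\[
\dd_{\hat T}(v)\ge6j+\dd_{\hat G}(w)>k+2j\ge\dd_{\hat G}(v)+j.
\]
When $\ex(\hat T)\le\mu n$, at most $\mu n/j$ vertices have $\dd_{\hat T}>\dd_{\hat G}+j$. By \eqref{eq:tight}, we can therefore fix $j$ so that $B^H_{6j}(v)$ meets $\mathcal D$ with probability at least $\zeta^2/2$ for large $n$. By Cauchy--Schwarz and \eqref{eq:gw},
\[
\frac{\zeta^2(n-1)}2\le\E\sum_{u\in\mathcal D}|B^H_{6j}(u)|\le O(c^{6j})\sqrt{n\,\E|\mathcal D|}.
\]
So $\E|\mathcal D|\ge\delta n$ for a constant $\delta>0$. Choose a constant $K$ with $\E[F\one_{F>K}]\le\delta/2$. Lemma~\ref{lem:root} gives $\E J(\A)\ge\delta n/(2K)$.
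\end{proof}

\subsection{Stable approximate trees}
\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:bounded}]
Let $R=\lfloor\min(\mu_n/2,\log\log n)\rfloor\to\infty$. Using the seed, declare each vertex a \emph{landmark} independently with probability $R^{-1/2}$. If the distance from $v$ to the set of landmarks is between $1$ and $R$, let the \emph{local pointer} of $v$ be its lowest-numbered neighbor that is closer to this set. Otherwise its local pointer is $\bot$.

Let $\Lambda$ consist of the root and the vertices of its component with local pointer $\bot$. In a component with more than $R$ vertices, every ball of radius $R$ has more than $R$ vertices. Hence
\[
\E|\Lambda|\le R+1+n\big(R^{-1/2}+(1-R^{-1/2})^R\big)=o(n).
\]
Let the \emph{core} $\mathcal C$ be the union of the paths in $\A^*(G)$ from $\Lambda$ to the root. Each such path meets each level at most once. So, for every $j$,
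\[
|\mathcal C|\le(2j+1)|\Lambda|+\#\{v:j<|\dd_G(v)-k|<\infty\}.
\]
By \eqref{eq:tight}, $|\mathcal C|=o_p(n)$. Choose $\delta_n\to0$ such that $|\mathcal C|\le\delta_nn$ with high probability. The algorithm outputs the local pointers, except that when $|\mathcal C|\le\delta_nn$ it uses the pointers of $\A^*(G)$ on $\mathcal C$.

In that case, a vertex $v$ of the root's component reaches $\mathcal C$ within $R$ steps and then follows a shortest path to the root. So the output is a spanning tree with $\dd_T(v)\le\dd_G(v)+2R$, and the error is at most $\mu_n$.

On every input, the output differs from the local pointers in at most $\delta_nn$ places. Every $G_t$ is contained in $G_0\cup G_{\rm end}$, whose maximum degree is at most $\log n$ with high probability. A flip changes local pointers only within distance $R$ of the flipped pair. So with high probability $J\le2\delta_nn+2(\log n)^{R+1}=o(n)$. Since $J\le n$, the algorithm is stable.
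\end{proof}

\section{Analysis of Gibbs measures over trees}\label{sec:gibbs}
We prove Theorem~\ref{thm:fp}. Since $c\to\infty$, factors $e^{O(n)}$ are $c^{o(n)}$ and can be ignored. All products below are over reachable non-root vertices. From $\deg v\le c\,e^{\deg v/c}$ and $\sum_v\deg v=O_p(nc)$, we get
\begin{equation}\label{eq:deg}
\prod_{v\in Q}\deg v\le c^{|Q|+o_p(n)}\quad\text{simultaneously for all sets }Q.
\end{equation}
In particular, the exceptional vertices in Corollary~\ref{cor:profile} contribute a factor $c^{o_p(n)}$.

\subsection{The free energy}
\paragraph{An upper bound.} Let $D(T)$ be the set of vertices whose parent in $T$ is not in $\pa_G(v)$. Each such vertex has $\dd_T(v)\ge\dd_G(v)+1$. Consider the trees with $D(T)=D$ whose parents are prescribed on a set $R$. Their total weight is at most
\begin{equation}\label{eq:ub}
e^{-b|D|}\prod_{v\in D\setminus R}\deg v\prod_{v\notin D\cup R}|\pa_G(v)|.
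\end{equation}
By \eqref{eq:deg} and Corollary~\ref{cor:profile}, this is at most $c^{o_p(n)}$ times $c$ raised to a sum over vertices of the following exponents.
\[
\begin{array}{l|cc}
&v\notin D&v\in D\\\hline
v\in\Gamma_k\setminus R&\Delta&1-\beta\\
v\in\Gamma_{k+1}\setminus R&1&1-\beta\\
v\in R&0&-\beta
\end{array}
\]
There are at most $4^n$ choices of $(D,R)$. Taking $R=\emptyset$ gives $\mathcal Z\le c^{fn+o_p(n)}$.

\paragraph{A lower bound.} Let $K\subseteq\Gamma_k$ have size at least $n/\log c$, and suppose it is determined by the edges that meet the levels below $k$. Call a vertex of $(\Gamma_k\setminus K)\cup\Gamma_{k+1}$ \emph{good} if it has at least $c/(2\log c)$ neighbors in $K$. The pairs between $K$ and the other vertices outside those levels are unexplored. So all but $o_p(n)$ vertices of $(\Gamma_k\setminus K)\cup\Gamma_{k+1}$ are good.

For a set $D$ of good vertices of $\Gamma_k\setminus K$, define a product family $\mathcal T(K,D)$ as follows. The vertices of $D$ and the good vertices of $\Gamma_{k+1}$ choose any neighbor in $K$ as parent. Every other vertex chooses from $\pa_G(v)$.

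Each choice is a spanning tree in which no depth exceeds the true distance by more than one. Depths are exact on $\Gamma_k\setminus D$ and on the good vertices of $\Gamma_{k+1}$. So the excess is at most $|D|+o_p(n)$. Take $K$ to be the first $\lceil n/\log c\rceil$ vertices of $\Gamma_k$, and $D$ as large as possible. This gives
\[
\mathcal Z\ge c^{n-\beta(1-\lambda)n-o_p(n)}.
\]
The shortest path trees alone give $\mathcal Z\ge c^{(\lambda+(1-\lambda)\Delta)n-o_p(n)}$. The larger of these two bounds is $c^{fn-o_p(n)}$, which proves the first assertion.

Comparing with the table, a tree $T$ sampled from the Gibbs measure satisfies
\begin{equation}\label{eq:typ}
|D(T)|=o_p(n)\quad\text{if }\beta>1-\Delta,\qquad |D(T)\,\triangle\,\Gamma_k|=o_p(n)\quad\text{if }\beta<1-\Delta .
\end{equation}

\subsection{The Franz--Parisi potential}
Since $S$ is continuous, it suffices to prove two bounds. First, uniformly in $R$, the trees $T'$ that agree with $T$ exactly on $R$ have weight at most $c^{nS(|R|/n)+o_p(n)}$. Second, for each $r\in(0,1)$, the trees with overlap $r+o_p(1)$ have weight at least $c^{nS(r)-o_p(n)}$. For the first bound we use \eqref{eq:ub}, noting that $D(T')\cap R=D(T)\cap R$.

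\paragraph{The high temperature phase $\beta<1-\Delta$.} By \eqref{eq:typ}, all but $o_p(n)$ vertices of $R$ have exponent $-\beta$ if they lie in $\Gamma_k$, and $0$ if they lie in $\Gamma_{k+1}$. This is one less than the best exponent they could have outside $R$. The upper bound $S(r)=f-r$ follows.

For the lower bound, group the trees into classes according to their depth functions. By \eqref{eq:deg}, the trees with excess above $2n/\beta$ have total weight $o_p(1)$, whereas $\mathcal Z\ge1$. The other trees fall into $e^{O(n)}$ classes. Hence the class of the sampled tree $T$ has weight at least $c^{fn-o_p(n)}$.

This class is a product set. Each $v$ chooses among its $n_v$ neighbors of depth $\dd_T(v)-1$, and every choice has weight $\omega(T)$. By \eqref{eq:typ}, $\omega(T)\le c^{-\beta(1-\lambda)n+o_p(n)}$. Since $f=1-\beta(1-\lambda)$, we get $\prod_vn_v\ge c^{n-o_p(n)}$. By \eqref{eq:deg}, only $o_p(n)$ vertices then have $n_v=1$.

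Choose $R$ of size $rn+o_p(n)$ containing those vertices. The members of the class that agree with $T$ exactly on $R$ have total weight
\[
\omega(T)\prod_{v\notin R}(n_v-1)\ge2^{-n}\,\omega(T)\,\frac{\prod_vn_v}{\prod_{v\in R}\deg v}\ge c^{(f-r)n-o_p(n)} .
\]

\paragraph{The low temperature phase $\beta>1-\Delta$.} Vertices in $R$ have exponent at most $0$. Consider a vertex outside $R\cup D(T)$ that has only one parent in $G$. It must lie in $D(T')$, so it has exponent $1-\beta$. By \eqref{eq:typ} and Corollary~\ref{cor:profile}, the best exponents available outside $R$ are, in decreasing order:
\begin{itemize}
\item $1$, for a fraction $\lambda$ of the vertices;
\item $\Delta$, for a fraction $1-\lambda-s$;
\item $1-\beta$, for a fraction $s$.
\end{itemize}
The sum of the largest $(1-r)n$ of these is $nS(r)+o_p(n)$. This is the upper bound.

For the lower bound with $r\ge s$, build a set $R$ of size $rn+o_p(n)$ outside $D(T)$. Take first all vertices with one parent, then other vertices of $\Gamma_k$, and then vertices of $\Gamma_{k+1}$. The shortest path trees that agree with $T$ exactly on $R$ have weight one each. Their number is at least
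\[
2^{-n}\prod_{v\notin R}|\pa_G(v)|\ge c^{nS(r)-o_p(n)}.
\]

Finally, suppose $r<s$, so that $\lambda>0$ and $\Delta=0$. Let $K$ be the set of vertices of $\Gamma_k$ with at least two parents, which has positive density $1-\lambda-s$. Let $D$ consist of $(s-r)n+o_p(n)$ good vertices with one parent. In $\mathcal T(K,D)$, require every vertex with at least two options to avoid its parent in $T$.

The vertices with one option number $rn+o_p(n)$. By \eqref{eq:typ}, all but $o_p(n)$ of them agree with $T$, so the overlap is $r+o_p(1)$. The total weight is at least
\[
c^{(\lambda+s-r)n-\beta(s-r)n-o_p(n)}=c^{nS(r)-o_p(n)}.
\]
This completes the proof of Theorem~\ref{thm:fp}.\qed

\section{Conclusions}\label{sec:conc}
Passing from paths to trees yields a stable exact algorithm precisely when the degree diverges. At bounded degree, a single edge at the root carries a positive fraction of the tree, and no algorithm with bounded error per vertex can hide this.

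Several questions remain. For $c\gg n/\log n$, our bounds on $\E J$ do not match, because of the additive $\log n$. Theorem~\ref{thm:fp} is a leading-order statement. It does not extend the finer results of \cite{KS}, which have error $o(n)$, and it does not cover bounded degree or the potential at the critical temperature. We have not treated the exponentially weighted model of \cite{LS}. Nor do we prove that local Markov chains for these Gibbs measures mix in polynomial time, although the convexity of the potential suggests that they do.

\end{document}
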